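\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\title{Hypergeometric Covers of the Moduli Space of Cubic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Lem}{Lemma}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Def}{Definition}
\newtheorem*{ThmOne}{Theorem 1}
\newtheorem*{ThmTwo}{Theorem 2}
\newtheorem*{ThmThree}{Theorem 3}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MC}{\mathcal{M}_C}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\maketitle

\begin{abstract}
By work of Doran and of Dolgachev, van Geemen and Kond\=o, a cover of
degree $27$ of the moduli space of cubic surfaces is uniformized by
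Deligne-Mostow hypergeometric functions of seven points. We show that
this is optimal. Allow any number of points, any real weights in
$(0,1)$ with sum $2$, and restriction to any subvariety of the
configuration space. Every cover uniformized in this way has degree at
least $27$, and the only one of degree less than $36$ is the space of
cubic surfaces with a line. The main step holds for every ball quotient
of dimension at least two: the weights must be rational, and the
corresponding roots of unity must lie in the field of the lattice. As a
second application we determine all Picard modular varieties of
dimension at least two that have such a cover.
\end{abstract}

\section{Introduction}

A ball quotient is a variety $X=\Gamma\backslash\BB^m$, where $\Gamma$
is a lattice in $PU(m,1)$. To make the uniformization explicit one wants
a formula for the multi-valued map $X\to\BB^m$, and the oldest such
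formulas are hypergeometric. Fix real \emph{weights}
$\mu=(\mu_1,\ldots,\mu_n)$ with $0<\mu_i<1$ and $\sum\mu_i=2$. Let
$Q_\mu$ be the quotient of $M_{0,n}$ by the permutations that preserve
the weights. The integrals of
$$\eta=\prod_i(x-x_i)^{-\mu_i}\,dx$$
along arcs joining the $x_i$ are the homogeneous coordinates of a
multi-valued map $HG_\mu:Q_\mu\to\BB^{n-3}$. For
$\mu=\frac1{12}(1,5,7,11)$ this is the classical uniformization of the
$j$-line. For $n\ge5$, only finitely many $\mu$ have discrete monodromy
\cite{DM,M,M2,T}.

The moduli space $\MC$ of nodal cubic surfaces is a ball quotient
$\Gamma_C\backslash\BB^4$, by Allcock, Carlson and Toledo \cite{ACT}.
Answering a question of Allcock \cite{A}, Doran \cite[Theorem 3]{D1}
proved that the Deligne-Mostow space of weight $\frac16(2^5,1^2)$ is a
finite branched cover of $\MC$, with the same ball quotient structure.
Dolgachev, van Geemen and Kond\=o \cite{DGK} found this independently.
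They identified the quotient of that space by $S_5\times S_2$ with the
moduli space of cubic surfaces with a line, which has degree $27$ over
$\MC$. Since then, Yu and Zheng \cite{YZ} have completed the
classification of the Deligne-Mostow lattices up to commensurability.

These results use the whole configuration space. There is much more room
if $HG_\mu$ may be restricted to a subvariety. Heckman and Looijenga
\cite{HL} uniformize the moduli space of rational elliptic surfaces in
this way, and Doran \cite{D2} does the same for several spaces of binary
forms. We allow all such constructions, and we do not ask that the
monodromy of $HG_\mu$ itself be discrete.

\begin{Def}\label{Def:cover}
A \emph{hypergeometric cover} of $X=\Gamma\backslash\BB^m$, of weight
$\mu$, is an irreducible variety $Y$ with a dominant generically finite
morphism $p:Y\to X$ and a morphism $c:Y\to Q_\mu$, such that
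$$HG_\mu\circ c=\iota\circ\tilde p$$
on some non-empty analytic open subset of $Y$. Here the left side is any
one branch, $\tilde p$ is a lift of $p$ to $\BB^m$, and
$\iota:\BB^m\to\BB^{n-3}$ is induced by a linear isometric embedding of
Hermitian spaces. The \emph{degree} of the cover is that of $p$.
\end{Def}

\subsection{Two questions, and the argument in outline}

Doran's theorem says that $\MC$ has a hypergeometric cover. Can its
degree be lowered, perhaps to $1$, by using more points or other
weights? And which other ball quotients of the same kind have one?

The difficulty is that neither $n$ nor $\mu$ is given. The $j$-line
shows that the weights need not be visible in the lattice: twelfth roots
of unity are used to uniformize a group of rational matrices. This
cannot happen in higher dimension. Say that $\Gamma$ is \emph{defined
over} a number field $K\subset\CC$ if, in some basis, a finite index
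subgroup of $\Gamma$ is the image of a subgroup of
$SU(m,1)\cap SL_{m+1}(K)$.

\begin{ThmOne}
Let $\Gamma\subset PU(m,1)$, $m\ge2$, be a lattice defined over $K$. If
$\Gamma\backslash\BB^m$ has a hypergeometric cover of weight $\mu$, then
every $e^{2\pi\imath\mu_i}$ is a root of unity in $K$.
\end{ThmOne}

The idea is the following. An automorphism of $\CC$ that fixes $K$
produces a second form $\eta'$, with the conjugate weights, whose
periods uniformize the same ball. Since $m\ge2$, we can work over a
complete curve that misses the cusps. Over it, the marked points trace
out disjoint curves of negative self-intersection on a ruled surface. A
study of the degenerate fibers shows that $\eta'/\eta$ has poles only
along these curves. So the ratio is constant, and the weights equal
their conjugates.

By a \emph{Picard modular variety over $K$} we mean a ball quotient
whose group is commensurable with the projective isometry group of a
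Hermitian lattice over the integers of an imaginary quadratic field $K$.
For example, $\MC$ is one over $\QQ(\omega)$, where
$\omega=e^{2\pi\imath/3}$. Theorem 1 gives the exact range in which
Doran's theorem holds.

\begin{ThmTwo}
A Picard modular variety over $K$ of dimension $m\ge2$ has a
hypergeometric cover if and only if
\begin{enumerate}
\item $K=\QQ(\omega)$ and $m\le8$, or
\item $K=\QQ(\imath)$ and $m\le4$, or
\item its group is commensurable, up to conjugacy, with the
Deligne-Mostow lattice of weight $\frac16(1^{12})$ or $\frac14(1^8)$.
\end{enumerate}
\end{ThmTwo}

In particular, the ball quotients of cubic threefolds \cite{ACT2,LS} and
of plane quartics \cite{Ko} have none.

Theorem 1 also turns the first question into one about sublattices of a
single Eisenstein lattice of rank $10$. Its solution is our main result.

\begin{ThmThree}
Every hypergeometric cover of $\MC$ has weights in $\frac16\ZZ$ and
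degree at least $27$. A cover of degree less than $36$ has weight
$\frac16(2^5,1^2)$ and is birationally equivalent, compatibly with $p$
and $c$, to the moduli space of cubic surfaces with a line.
\end{ThmThree}

\subsection{Plan of the paper}

Section \ref{Background} collects the background. Section \ref{Weights}
proves Theorems 1 and 2, and Section \ref{Cubic} proves Theorem 3.
Section \ref{Remarks} drops the condition $\sum\mu_i=2$. We obtain a
bound on the dimension there too, but not a complete answer.

The closest precedent for Theorem 1 is the result of Yu and Zheng
\cite{YZ} that commensurable Deligne-Mostow groups in dimension at least
two have the same cyclotomic field. That concerns the case $n=m+3$.
Galois conjugation of the weights goes back to \cite[Section 12]{DM}.
Comparing a uniformizing local system with its conjugates is also the
method of M\"oller \cite{Mo} and Wright \cite{W} in Teichm\"uller
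dynamics.

\section{Hypergeometric Functions and Ancestral Examples}\label{Background}

Our Hermitian forms have signature $(m,1)$, and the ball is the set of
negative lines.

We need weights with arbitrary integral sum. Let $\nu\in(0,1)^n$ have
sum $s\in\ZZ$, and let $x_1,\ldots,x_n\in\CC$ be distinct. Denote by
$H_\nu$ the first cohomology of $\PP^1\setminus\{x_i\}$ with
coefficients in the unitary rank one local system spanned by the
branches of $\prod(x-x_i)^{\nu_i}$. For a set $S$ of indices, put
$\nu_S=\sum_{i\in S}\nu_i$.

\begin{Prop}[{\cite[Sections 2 and 3]{DM}}]
There is a decomposition $H_\nu=H_\nu^{1,0}\oplus H_\nu^{0,1}$, where
$H^{1,0}_\nu$ consists of the square-integrable forms
$$P(x)\prod_i(x-x_i)^{-\nu_i}\,dx,\qquad \deg P\le s-2,$$
and $H_\nu^{0,1}=\overline{H^{1,0}_{1-\nu}}$. The intersection pairing
gives a Hermitian form for which the summands are orthogonal. It is
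$-\|\cdot\|^2$ on the first and $\|\cdot\|^2$ on the second, where
$\|\cdot\|$ is the $L^2$ norm. An arc joining two of the $x_i$, with a
choice of branch, is a cycle, and pairs with these forms by integration.
As the $x_i$ move, the $H_\nu$ form a local system on which the
Hermitian form is flat.
\end{Prop}

For $s=2$ the space $H_\mu^{1,0}$ is the line spanned by $\eta$, and
$HG_\mu$ records the position of this line.

Suppose $\nu$ is rational and $\sigma\in\Aut(\CC)$. Define
$\nu^\sigma\in(0,1)^n$ by
$e^{2\pi\imath\nu_i^\sigma}=\sigma(e^{2\pi\imath\nu_i})$. Applying
$\sigma$ to coefficients gives a $\sigma$-linear bijection
$H_\nu\to H_{\nu^\sigma}$ that commutes with monodromy. It acts in the
same way on cycles, without changing their supports, and
$\int_{\sigma\gamma}\sigma v=\sigma\int_\gamma v$.

For rational $\nu$ with common denominator $d$, the space $H_\nu$ is an
eigenspace in the cohomology of the smooth projective model of
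$y^d=\prod(x-x_i)^{d\nu_i}$. So the following applies to it.

\begin{Prop}[{\cite[4.1.2, 4.2.8]{De}}]\label{Prop:Deligne}
Let $H$ and $H'$ be the local systems of first complex cohomology of two
smooth projective families over a smooth connected variety.
\begin{enumerate}
\item The determinant of any local subsystem of $H$ has finite order.
\item The Hodge components of a flat map $H\to H'$ are flat.
\end{enumerate}
\end{Prop}

The next lemma will detect non-zero periods near a collision.

\begin{Lem}\label{Lem:period}
Let $\xi_1,\ldots,\xi_k\in\CC$ have strictly increasing real parts, let
$0<\nu_i<1$, and let $P\ne0$ be a polynomial of degree at most $k-2$.
Then $P(\xi)\prod(\xi-\xi_i)^{-\nu_i}d\xi$ has non-zero integral over
some segment $[\xi_i,\xi_{i+1}]$.
\end{Lem}
\begin{proof}
Cut the plane along the downward vertical rays from the $\xi_i$. If all
the integrals vanish, the form has a primitive $G$ that vanishes at
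every $\xi_i$. Near $\xi_i$, then, $G$ is $(\xi-\xi_i)^{1-\nu_i}$ times
a holomorphic function. Hence $R=G\prod(\xi-\xi_i)^{\nu_i-1}$ is entire.
It has polynomial growth, so it is a non-zero polynomial. Since
$\deg R+\sum(1-\nu_i)\neq0$, differentiating $G$ gives
$\deg P=\deg R+k-1$, a contradiction.
\end{proof}

Put $\EE=\ZZ[\omega]$ and $\theta=\sqrt{-3}$. For a non-degenerate
Hermitian $\EE$-lattice $M$, let $M^\#$ be the set of vectors in
$M\otimes\QQ$ whose inner products with $M$ lie in $\theta\EE$. The
weights $\frac16(1^{12})$ and $\frac14(1^8)$ are called the Eisenstein
and Gaussian \emph{ancestral examples} in \cite{D2}.

\begin{Prop}[\cite{DM,M,T,A2}; see also \cite{AB,D2}]\label{Prop:ancestral}
There is a Hermitian $\EE$-lattice $\Lambda$ of signature $(9,1)$, with
$\Lambda^\#=\Lambda$, such that the hypergeometric map of weight
$\frac16(1^{12})$ extends to an isomorphism from the moduli space of
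stable effective divisors of degree $12$ on $\PP^1$ onto
$PU(\Lambda)\backslash\BB^9$. This space is stratified by the $Q_\mu$
with weights in $\frac16\ZZ$, via $(x_i)\mapsto\sum6\mu_i[x_i]$. On
$Q_\mu$ the isomorphism is given by $HG_\mu$, followed by a linear
isometric embedding $\BB^{n-3}\to\BB^9$.

In the same way, the moduli space of stable divisors of degree $8$ is a
Picard modular variety of dimension $5$ over $\QQ(\imath)$, stratified
by the $Q_\mu$ with weights in $\frac14\ZZ$.
\end{Prop}

\section{Weights of a Hypergeometric Cover}\label{Weights}

Let $V=\CC^{m+1}$ carry a Hermitian form of signature $(m,1)$, with
$m\ge2$. Let $\Gamma\subset PU(V)$ be a lattice defined over $K$, and
suppose that $X=\Gamma\backslash\BB^m$ has a hypergeometric cover of
weight $\mu$.

The degree plays no role in this section, so we pass freely to finite
covers and Zariski open subsets. By Selberg's lemma we may take $\Gamma$
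to be a torsion-free subgroup of $SU(V)\cap SL_{m+1}(K)$. After ordering
the points and choosing a coordinate, we have a smooth irreducible
variety $B$, an \'etale morphism $p:B\to X$, and everywhere distinct
regular functions $x_1,\ldots,x_n$ on $B$. The image of
$\rho:\pi_1(B)\to\Gamma$ has finite index. By the Borel density theorem
it acts irreducibly on $V$.

Identify all the spaces $H_\mu$ over the universal cover of $B$ by flat
transport. By Definition \ref{Def:cover} and analytic continuation,
$$\eta=\iota(z),$$
where $\iota:V\to H_\mu$ is a linear isometric embedding, and $z$ is a
holomorphic $V$-valued function whose projectivization $[z]$ lifts $p$.
Let $\rho_\mu$ be the monodromy of $H_\mu$. For $g\in\pi_1(B)$, the
injective linear maps $\rho_\mu(g)\iota$ and $\iota\rho(g)$ agree
projectively on the image of $[z]$, which is open. Therefore
\begin{equation}\label{eq:chi}
\rho_\mu(g)\,\iota=\chi(g)\,\iota\,\rho(g)
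\end{equation}
for a character $\chi$ of $\pi_1(B)$.

We first study how the points collide. Let $\bar B$ be the normalization
of $X$ in the function field of $B$. It is finite over $X$ and contains
$B$ as an open subset. Let $\Delta$ be a prime divisor in
$\bar B\setminus B$, and let $b_0$ be a general point of it. Near $b_0$:
\begin{itemize}
\item $\bar B$ and $\Delta$ are smooth, and $\bar B\setminus B=\Delta$;
\item $[z]$ extends holomorphically with values in the ball, and is an
immersion on $\Delta$;
\item the map to $\overline{M}_{0,n}$ is regular, and the topological
type of the stable curve is constant along $\Delta$.
\end{itemize}

The stable curve at $b_0$ is a tree of total weight $2$. So it has a
component at which every branch has weight at most $1$. Call this
component \emph{central}. Near $b_0$, change the coordinate $x$ so that
it restricts to a coordinate on the central component and all the $x_i$
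are finite and holomorphic. Write $\eta_0=\prod(x-x_i)^{-\mu_i}dx$ in
the new coordinate. Then $\eta=\kappa\eta_0$ for a multi-valued function
$\kappa$ on the base. We put $z_0=z/\kappa$, so that
$\eta_0=\iota(z_0)$.

Let $E$ be a non-central component. Let $S$ be the set of indices of the
marked points that lie on $E$ or beyond it, as seen from the central
component. Choose $j,j'\in S$ lying over distinct points of $E$, and put
$$t=x_{j'}-x_j,\qquad \xi=(x-x_j)/t.$$
Then $\xi$ restricts to a coordinate on $E$. The positions $\xi_i$ of
the marked points are holomorphic at $b_0$ for $i\in S$, and tend to
$\infty$ for $i\notin S$. By a \emph{cycle on $E$} we mean a combination
of arcs joining the $\xi_i$, $i\in S$, inside a large fixed disc of the
$\xi$-plane. These cycles are preserved by flat transport near $b_0$. We
write $f\asymp g$ when $f/g$ and $g/f$ are both bounded.

\begin{Lem}\label{Lem:boundary}
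With this notation:
\begin{enumerate}
\item $\|\eta_0\|\asymp1$ near $b_0$.
\item Every non-central component $E$ meets the central one, and $\mu_S$
is a rational number less than $1$.
\item If there is a non-central component, then $[z]$ maps a
neighborhood of $b_0$ in $\Delta$ onto an open subset of a hyperplane
$r=0$, where $r\in V^*$. For each $E$, the functionals
$v\mapsto\int_\gamma\iota(v)$, with $\gamma$ a cycle on $E$, span
$\CC r$. On a small disc transverse to $\Delta$ at $b_0$, we have
$|r(z_0)|\asymp|t|^{1-\mu_S}$.
\end{enumerate}
\end{Lem}
\begin{proof}
Suppose that a branch at the central component has weight exactly $1$.
A small circle $\gamma$ about the corresponding point of the $x$-plane
is then a cycle. As we approach $b_0$, $|\int_\gamma\eta_0|$ has a
finite non-zero limit, given by a residue, while $\|\eta_0\|\to\infty$
by Fatou's lemma. So $\int_\gamma$ is a non-zero functional on $H_\mu$
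that vanishes on the negative line $\iota[z(b_0)]$. But $\gamma$ can be
pushed off itself, so its dual vector is isotropic. In a Lorentzian
space, a non-zero isotropic vector is never orthogonal to a negative
one. Hence $\mu_S<1$ for every $E$.

The inequality
\begin{equation}\label{eq:amgm}
\prod_{i\in S}|x-x_i|^{-\mu_i}\le\sum_{i\in S}|x-x_i|^{-\mu_S}
\end{equation}
now bounds $\|\eta_0\|$ from above, and the lower bound is clear. This
proves (1). Since $[z]$ stays in a compact part of the ball, it follows
that $z_0$ stays in a compact subset of $V\setminus\{0\}$.

In the coordinate $\xi$, and up to a factor of modulus one,
$$\eta_0=\varepsilon_E\,u(\xi)\prod_{i\in S}(\xi-\xi_i)^{-\mu_i}d\xi,
\qquad
\varepsilon_E=|t|^{1-\mu_S}\prod_{i\notin S}|x_i-x_j|^{-\mu_i},$$
where $u\to1$ uniformly on compact sets. If $E$ meets the central
component, then $\varepsilon_E\asymp|t|^{1-\mu_S}$. If $E'$ meets $E$
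and lies beyond it, then
\begin{equation}\label{eq:nested}
\varepsilon_{E'}/\varepsilon_E\asymp|t'/t|^{1-\mu_{S'}}\longrightarrow0 .
\end{equation}
In particular every $\varepsilon_E$ tends to $0$.

Approach $b_0$ along a radius of a transverse disc. After a rotation of
$\xi$, the $\xi_i$ with $i\in S$ eventually have distinct real parts,
and so do their distinct limits. The segments joining consecutive points
give a flat basis of the cycles on $E$. By \eqref{eq:amgm}, applied in
the $\xi$-plane, $\eta_0/\varepsilon_E$ is uniformly integrable on these
segments, so we may pass to the limit in its periods. The limit form has
at least two finite singular points, with weights in $(0,1)$. Lemma
\ref{Lem:period}, with $P=1$, therefore gives
\begin{equation}\label{eq:size}
\max_\gamma\Big|\int_\gamma\iota(z_0)\Big|\asymp\varepsilon_E ,
\end{equation}
where $\gamma$ runs over the basis.

Thus the cycles on $E$ define a non-zero subspace of $V^*$ that vanishes
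at $[z(b_0)]$. The same argument applies at all nearby points of
$\Delta$, whose images fill a submanifold of dimension $m-1$. So this
submanifold is open in a hyperplane $r=0$, and the subspace is $\CC r$.
Now \eqref{eq:size} says that $\varepsilon_E\asymp|r(z_0)|$ for every
$E$. By \eqref{eq:nested}, no non-central component lies beyond another.

Finally, let $\tau$ be a parameter on the transverse disc. Then
$|t|\asymp|\tau|^k$ and $|r(z_0)|\asymp|\tau|^l$ for positive integers
$k$ and $l$, because $t$ and $[z]$ are holomorphic at $b_0$. Comparison
along a radius gives $k(1-\mu_S)=l$. This completes (2) and (3).
\end{proof}

Let $\Aut(\CC/K)$ act on $V$ coordinate by coordinate. This action
commutes with $\Gamma$.

\begin{Lem}\label{Lem:rational}
The hyperplane $\ker r$ is preserved by $\Aut(\CC/K)$.
\end{Lem}
\begin{proof}
The subball $\BB_r=\{r=0\}$ is an irreducible component of the preimage
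of the algebraic divisor $p(\Delta)$. Let $\Gamma_r$ be its stabilizer
in $\Gamma$. The map $\Gamma_r\backslash\BB_r\to p(\Delta)$ is
generically injective. An algebraic subvariety of $X$ has finite volume,
since the metric has at most Poincar\'e growth by the Ahlfors-Schwarz
lemma. So $\Gamma_r$ acts as a lattice on $\BB_r$, and by Borel density
it is irreducible on $\ker r$.

Any $\Gamma_r$-invariant hyperplane of $V$ meets $\ker r$ in dimension
at least $m-1\ge1$, and hence equals $\ker r$. This applies to
$\sigma(\ker r)$ for $\sigma\in\Aut(\CC/K)$.
\end{proof}

We now pass to a complete curve. The variety $X$ has a projective
compactification by finitely many points \cite{BB,Mk}, and therefore so
does $\bar B$. Since $m\ge2$, a general complete intersection of very
ample divisors is a smooth complete curve $T\subset\bar B$. It meets
$\bar B\setminus B$ transversally, and only at points $b_0$ of the kind
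studied above.

Let $\mathcal P\to T$ be the family of stable pointed curves. It is a
normal projective surface, and the marked points give disjoint sections
$D_1,\ldots,D_n$ in its smooth locus. We have $D_i^2=-\deg_T\psi_i$,
where $\psi_i$ is the cotangent line bundle on $\overline M_{0,n}$. By
Kapranov \cite{Ka}, $\psi_i$ is the pull-back of $\mathcal O(1)$ under a
morphism to $\PP^{n-3}$ that embeds $M_{0,n}$. The map
$T\cap B\to M_{0,n}$ is not constant, because $[z]$ is not. Hence
\begin{equation}\label{eq:negative}
D_i^2<0\quad\text{for all }i .
\end{equation}

\begin{Lem}
The weights $\mu_i$ are rational.
\end{Lem}
\begin{proof}
Let $\phi:\mathbb R\to\QQ$ be $\QQ$-linear with $\phi(1)=0$. By Lemma
\ref{Lem:boundary}(2), the divisor $\sum\phi(\mu_i)D_i$ has degree zero
on each non-central component of each fiber. Its total degree on a fiber
is $\phi(2)=0$, so it has degree zero on the central component too. The
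fibers are trees of rational curves, so a multiple of this divisor is
linearly equivalent to a pull-back from $T$. Its self-intersection
$\sum\phi(\mu_i)^2D_i^2$ is therefore zero. By \eqref{eq:negative},
$\phi(\mu_i)=0$ for every $i$ and every such $\phi$.
\end{proof}

Proposition \ref{Prop:Deligne} now applies to $H_\mu$. The determinant
of the subsystem $\iota(V)$ is $\chi^{m+1}$, so $\chi$ has finite order.
Replace $B$ by a finite \'etale cover on which $\chi=1$, and choose
$\bar B$ and $T$ again.

Fix $\sigma\in\Aut(\CC/K)$, and put
$$\nu=\mu^\sigma,\qquad \iota'=\sigma\,\iota\,\sigma^{-1}:V\to H_\nu .$$
This map is linear and injective. By \eqref{eq:chi}, it commutes with
monodromy.

\begin{Lem}\label{Lem:Hodge}
At every point, $\iota'(z)\in H_\nu^{1,0}$ and
$\iota'(z^\perp)\subset H_\nu^{0,1}$. The map $\iota'$ multiplies the
Hermitian form by a positive constant.
\end{Lem}
\begin{proof}
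Extend $\iota'\iota^{-1}$ by zero on $\iota(V)^\perp$. The result is a
flat map $H_\mu\to H_\nu$, so its Hodge components are flat. The
component of type $(1,-1)$ kills $\iota(z)$, and that of type $(-1,1)$
kills $\iota(z^\perp)$. As $V$ is irreducible, both vanish on all of
$\iota(V)$. This proves the first claim. By Schur's lemma, the form
pulled back by $\iota'$ is a multiple of the given one. Evaluating at
$z$ shows that the multiple is positive.
\end{proof}

So $\eta'=\iota'(z)$ is a nowhere zero holomorphic section of
$H_\nu^{1,0}$ over $B$. In the original coordinate,
$$\eta'=P(x)\prod_i(x-x_i)^{-\nu_i}dx,$$
where the coefficients of the polynomial $P$ are holomorphic functions
on $B$. Let $d$ be a common denominator of the $\mu_i$. Then
$$f=(\eta'/\eta)^d=P(x)^d\prod_i(x-x_i)^{d(\mu_i-\nu_i)}$$
is a meromorphic function on $B\times\PP^1$. Its poles lie along the
marked points and have order less than $d$. The next lemma is the heart
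of the proof.

\begin{Lem}\label{Lem:bounded}
On $\mathcal P$, the function $f$ is bounded near a general point of
each component of each fiber.
\end{Lem}
\begin{proof}
Work on a disc in $T$ about a point $b_0\notin B$, with the argument of
its parameter in $[0,2\pi]$. Use the coordinate $x$ of Lemma
\ref{Lem:boundary}, and write
$$\eta_0'=\iota'(z_0)=P_0(x)\prod_i(x-x_i)^{-\nu_i}dx .$$
Then $|f|=|\eta_0'/\eta_0|^d$. By Lemmas \ref{Lem:boundary}(1) and
\ref{Lem:Hodge}, $\|\eta_0'\|$ is bounded. The degree of $P_0$ is
bounded, so its coefficients are bounded as well. This settles the
central component.

Let $E$ be another component, and put $k=|S|$. The $k$ points $\xi_i$,
$i\in S$, have distinct limits, by Lemma \ref{Lem:boundary}(2). Apply
$\sigma$ to Lemma \ref{Lem:boundary}(3) and use Lemma
\ref{Lem:rational}. We find that
\begin{equation}\label{eq:span}
\text{the functionals } v\mapsto\int_\gamma\iota'(v),\
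\gamma\text{ a cycle on }E,\text{ span }\CC r .
\end{equation}

We first show that
\begin{equation}\label{eq:exponent}
k-\nu_S>1 .
\end{equation}
Let $v_0$ be a non-zero vector orthogonal to $\ker r$. It is orthogonal
to $[z(b_0)]$, so it is positive and $r(v_0)\neq0$. Its orthogonal
projection $v$ to $z^\perp$ tends to $v_0$ as we approach $b_0$. By
Lemma \ref{Lem:Hodge}, $\iota'(v)$ is the complex conjugate of a form in
$H^{1,0}_{1-\nu}$ of bounded norm. In the coordinate $\xi$, this form is
$$R(\xi)\,u(\xi)\prod_{i\in S}(\xi-\xi_i)^{\nu_i-1}d\xi,$$
where $u\to1$ and $R$ is a polynomial of bounded degree. The bound on
the norm bounds the coefficients of $R$, so $R\to R_\infty$ along some
sequence. By \eqref{eq:span} and $r(v_0)\ne0$, the limit form has a
non-zero period, so $R_\infty\ne0$. By Fatou's lemma, the limit form is
square-integrable at $\xi=\infty$. This means that
$\deg R_\infty+\nu_S-k<-1$, which gives \eqref{eq:exponent}.

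Now expand $P_0(x_j+t\xi)=\sum_l a_lt^l\xi^l$. The $a_l$ are bounded.
Put
$$A=|t|^{1-\nu_S}\max_l|a_lt^l| .$$
Near a general point of $E$ we have $|\eta_0'|=O(A)\,|d\xi|$ and
$|\eta_0|\asymp|t|^{1-\mu_S}|d\xi|$. So we must show that
$A=O(|t|^{1-\mu_S})$.

Suppose instead that $A/|t|^{1-\mu_S}\to\infty$ along a sequence. For
$l\ge k-1$, inequality \eqref{eq:exponent} gives
$$|t|^{1-\nu_S}|a_lt^l|=O(|t|^{k-\nu_S})=O(|t|)=o(A).$$
Hence a subsequence of $\eta_0'/A$ converges to
$P_\infty(\xi)\prod_{i\in S}(\xi-\xi_i)^{-\nu_i}d\xi$, with
$P_\infty\ne0$ and $\deg P_\infty\le k-2$. On the other hand, by
\eqref{eq:span} and Lemma \ref{Lem:boundary}(3), the periods of
$\eta_0'$ over cycles on $E$ are
$$O(|r(z_0)|)=O(|t|^{1-\mu_S})=o(A).$$
So all periods of the limit form vanish. This contradicts Lemma
\ref{Lem:period}.
\end{proof}

\begin{Thm}\label{Thm:field}
Let $\Gamma\subset PU(m,1)$, $m\ge2$, be a lattice defined over $K$. If
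$\Gamma\backslash\BB^m$ has a hypergeometric cover of weight $\mu$, then
every $e^{2\pi\imath\mu_i}$ is a root of unity in $K$.
\end{Thm}
\begin{proof}
By Lemma \ref{Lem:bounded} and the Riemann extension theorem, $f$ is a
holomorphic section of $\mathcal O(d\sum D_i)$ outside a finite subset
of $\mathcal P$. By normality it extends over that subset. So $f$ is a
rational function on $\mathcal P$, with polar divisor of the form
$\sum k_iD_i$.

The polar divisor is linearly equivalent to the divisor of zeros, and
the two have no common component. Hence $\sum k_i^2D_i^2\ge0$. By
\eqref{eq:negative}, every $k_i$ is zero, and $f$ is a non-zero
constant.

The order of $f$ along $D_i$ is
$d(\operatorname{ord}_{D_i}P+\mu_i-\nu_i)$. So $\nu_i-\mu_i$ is an
integer, and hence zero. Thus every $\sigma\in\Aut(\CC/K)$ fixes the
root of unity $e^{2\pi\imath\mu_i}$.
\end{proof}

\begin{Thm}\label{Thm:range}
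A Picard modular variety over $K$ of dimension $m\ge2$ has a
hypergeometric cover if and only if $K=\QQ(\omega)$ and $m\le8$, or
$K=\QQ(\imath)$ and $m\le4$, or its group is commensurable, up to
conjugacy, with that of an ancestral example.
\end{Thm}
\begin{proof}
Suppose there is a cover. Then $n\ge m+3\ge5$, so the weights are not
all $\frac12$. By Theorem \ref{Thm:field}, either $K=\QQ(\omega)$ and
the weights lie in $\frac16\ZZ$, or $K=\QQ(\imath)$ and they lie in
$\frac14\ZZ$. Accordingly $m\le n-3\le9$, or $m\le n-3\le5$. If $m$
attains the bound, then $\mu$ is ancestral and $\iota$ is bijective. By
\eqref{eq:chi}, $\iota$ conjugates a finite index subgroup of $\Gamma$
into the ancestral lattice.

The converse is a standard construction. Hermitian spaces over $K$ are
classified by their signature and their determinant modulo norms
\cite{La}. If $K=\QQ(\omega)$ and $m\le8$, we can therefore add a
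positive definite space of dimension $9-m$ to the given one and obtain
$\Lambda\otimes\QQ$. A finite index subgroup $\Gamma_1\subset\Gamma$,
acting trivially on the new summand, preserves $\Lambda$. This gives a
map $\Gamma_1\backslash\BB^m\to PU(\Lambda)\backslash\BB^9$, which is
algebraic by \cite{B}. It sends a Zariski open subset $Y$ into a single
stratum $Q_\mu$. By Proposition \ref{Prop:ancestral}, $Y$ is a
hypergeometric cover. The Gaussian case is the same, and in the last
case a common finite index subgroup gives the cover.
\end{proof}

\section{Hypergeometric Covers of $\MC$}\label{Cubic}

In this section $K=\QQ(\omega)$. Let $L$ be the $\EE$-lattice with an
orthogonal basis $e_0,\ldots,e_4$ of norms $-1,1,1,1,1$. Write $h$ for
its form, and put $V=L\otimes_\EE\CC$. By \cite{ACT}, $\Gamma_C=PU(L)$,
and reduction modulo $\theta$ maps $U(L)$ onto the orthogonal group of
$L/\theta L\cong\FF_3^5$. That group is $\{\pm1\}\times W(E_6)$, of
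order $103680$.

We begin with subgroups of small index. The number $6^5\cdot5!=933120$
in the next lemma is the order of the isometry group of the standard
positive definite lattice $\EE^5$.

\begin{Lem}\label{Lem:index}
Let $G\subset U(L)$ have index less than $36$.
\begin{enumerate}
\item $G$ is irreducible on $L/\pp L$ for every prime $\pp$ of $\EE$.
\item The image of $G$ in $GL(L/\mathfrak aL)$ has order greater than
$6^5\cdot5!$, if $\mathfrak a=(3)$ or if $\mathfrak a$ is a prime other
than $(\theta)$.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $\pp$ lie over a prime $\ell\ne3$. By strong approximation, the
image of $SU(L)$ in $GL(L/\pp L)$ is $SL_5(\ell)$ if $\ell$ splits, and
$SU_5(\ell)$ if $\ell$ is inert. These groups have no proper subgroup of
index less than $36$. For $SU_5(2)$ the least index is $165$ \cite{At}.
For $\ell\ge5$, a non-trivial permutation action has central kernel, so
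its image has order divisible by $\ell^{10}$, which does not divide
$35!$. So the image of $G$ contains the whole group. This group is
irreducible, of order at least $|SU_5(2)|=13685760$.

Next let $\pp=(\theta)$. By Witt's theorem, the orbits of the orthogonal
group on subspaces of $\FF_3^5$ are their isometry classes. These have
sizes $36,40,45$ in dimensions $1$ and $4$, and $40,120,240,270,540$ in
dimensions $2$ and $3$. So $G$ preserves no non-zero proper subspace.

Finally let $\mathfrak a=(3)$. For $v\in L$ of norm $1$, the reflection
$y\mapsto y+(\omega-1)h(y,v)v$ is trivial modulo $\theta$. Modulo $3$,
these reflections generate a group isomorphic to the span of the tensors
$v\otimes v$ over $\FF_3$. The six vectors
$$e_1,\ e_2,\ e_3,\ e_4,\ e_0+e_1+e_2,\ e_0+e_1+e_3$$
give independent tensors. So the image of $U(L)$ has order at least
$103680\cdot3^6=81\cdot6^5\cdot5!$, and that of $G$ has order greater
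than $6^5\cdot5!$.
\end{proof}

Let $(Y,p,c)$ be a hypergeometric cover of $\MC$. By Theorem
\ref{Thm:field} its weights lie in $\frac16\ZZ$. By Proposition
\ref{Prop:ancestral} we may regard $c$ as a map to
$PU(\Lambda)\backslash\BB^9$, and $\iota$ as an embedding of $V$ in
$\Lambda_\CC=\Lambda\otimes_\EE\CC$.

Shrink $Y$ so that it is finite \'etale over a Zariski open subset of
$\MC$ above which $\Gamma_C$ acts freely. Let $G\subset U(L)$ be the
preimage of the image of $\pi_1(Y)$ in $\Gamma_C$. Then $p$ factors
through $G\backslash\BB^4$, so
\begin{equation}\label{eq:divides}
[U(L):G]\ \text{ divides }\ \deg p .
\end{equation}

\begin{Lem}\label{Lem:sublattice}
After multiplication by a scalar, $\iota$ maps $L\otimes\QQ$ into
$\Lambda\otimes\QQ$. Identify $V$ with its image. Then every element of
$G$ extends to an isometry of $\Lambda$.
\end{Lem}
\begin{proof}
Let $g\in G$. Continue the identity of Definition \ref{Def:cover} along
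a loop that represents $g$. Since $c$ is single-valued, $\iota g[z]$ and
$\iota[z]$ are $U(\Lambda)$-equivalent for all $[z]$ in an open subset
of $\BB^4$. As $U(\Lambda)$ is countable, a single $\gamma\in U(\Lambda)$
works for all $[z]$. Thus $\gamma\iota=\lambda\,\iota g$ for a scalar
$\lambda$.

The pairs $(g,\gamma)$ so obtained form a group, and $\lambda$ is a
character of it. Let $G_0$ be the kernel. Its image in $U(L)$ contains
$[G,G]$, so by Borel density it acts irreducibly and unboundedly on $V$.
It acts boundedly on the definite space $\iota(V)^\perp$. Hence the
$G_0$-equivariant linear maps $V\to\Lambda_\CC$ are just the multiples
of $\iota$. Equivariance is a system of linear equations over $K$, so
some non-zero multiple of $\iota$ is defined over $K$.

Now every $\lambda$ lies in $K$. Moreover
$\lambda^5=\det(\gamma|_V)/\det g$ is a unit, because $\gamma$ preserves
the rank $5$ lattice $\Lambda\cap V$. So $\lambda$ is a unit of $\EE$,
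and $\lambda^{-1}\gamma$ extends $g$.
\end{proof}

Put $M=\Lambda\cap V$, and let $N$ be its orthogonal complement in
$\Lambda$. The lattice $N$ is positive definite of rank $5$. Let $G_M$
be the group of isometries of $M$ that extend to $\Lambda$, so that
$G\subset G_M$. The form of $\Lambda$ restricts to $ah$ on $V$, for a
positive rational number $a$.

We use the usual gluing description of $\Lambda$, as in \cite{N}. Since
$\Lambda^\#=\Lambda$ and $M$ and $N$ are primitive, the orthogonal
projections map $\Lambda$ onto $M^\#$ and $N^\#$. They give isomorphisms
\begin{equation}\label{eq:glue}
M^\#/M\ \cong\ \Lambda/(M\oplus N)\ \cong\ N^\#/N .
\end{equation}
Under these, an element of $G_M$ acts on $M^\#/M$ as some isometry of
$N$ acts on $N^\#/N$.

\begin{Lem}\label{Lem:small}
Suppose $\deg p<36$. Then $\iota$ can be scaled so that $M=L$ and $a=3$.
The lattice $N$ is isometric to $\EE^5$ with its form multiplied by $3$.
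Moreover $[U(L):G_M]\ge27$.
\end{Lem}
\begin{proof}
By \eqref{eq:divides}, Lemma \ref{Lem:index} applies to $G$. Since $\EE$
is a principal ideal domain, we can scale $\iota$ by an element of $K$
so that $M\subset L$ and $M\not\subset\pp L$ for all $\pp$. The image of
$M$ in $L/\pp L$ is then a non-zero $G$-invariant subspace, and so is
everything. As this holds for all $\pp$, we get $M=L$.

Inner products in $\Lambda$ lie in $\theta\EE$, so
$a\in\theta\EE\cap\QQ=3\ZZ$. Put $\alpha=a/\theta$. Then
$M^\#=\alpha^{-1}L$, and by \eqref{eq:glue},
$N^\#/N\cong(\EE/\alpha\EE)^5$. So $\alpha N^\#\subset N$, and the two
have the same index in $N^\#$. Hence $N=\alpha N^\#$. This says that $N$
becomes unimodular when its form is divided by $a$. The only positive
definite unimodular $\EE$-lattice of rank $5$ is $\EE^5$ \cite{F}.

It follows that the image of $G$ in $GL(L/\alpha L)$ has order at most
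$6^5\cdot5!$. By Lemma \ref{Lem:index}(2), $\alpha$ is divisible neither
by $3$ nor by a prime other than $\theta$. Therefore $a=3$.

The isometries of $N$ act on $N^\#/N\cong\FF_3^5$ by signed
permutations. So the image of $G_M$ in the orthogonal group of
$L/\theta L$ has order at most $2^5\cdot5!=3840$. Its index is at least
$103680/3840=27$.
\end{proof}

\begin{Thm}\label{Thm:main}
Every hypergeometric cover of $\MC$ has weights in $\frac16\ZZ$ and
degree at least $27$. A cover of degree less than $36$ has weight
$\frac16(2^5,1^2)$ and is birationally equivalent, compatibly with $p$
and $c$, to the moduli space of cubic surfaces with a line.
\end{Thm}
\begin{proof}
The claim about $\frac16\ZZ$ was noted above. Suppose $\deg p<36$. The
index $[U(L):G_M]$ is at least $27$, and it divides $\deg p$ by
\eqref{eq:divides}. So it equals $\deg p$. Hence $\deg p\ge27$, and
$Y\to G_M\backslash\BB^4$ is birational. The maps $p$ and $c$ become the
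two natural maps
$$PU(M)\backslash\BB^4\ \longleftarrow\ G_M\backslash\BB^4\
\longrightarrow\ PU(\Lambda)\backslash\BB^9 .$$
This diagram depends only on the isometry class of the pair
$M\subset\Lambda$.

By Lemma \ref{Lem:small}, the isometry classes of $M$ and $N$ are
determined. The inner product modulo $\theta$ gives $\FF_3$-valued forms
on $M^\#/M$ and $N^\#/N$, the first being the form on $L/\theta L$. The
subgroup $\Lambda/(M\oplus N)$ is the graph of the isomorphism
\eqref{eq:glue}, which reverses the sign of these forms. Two such
isomorphisms differ by an orthogonal transformation of $L/\theta L$, and
this lifts to $U(L)$. So the pair $M\subset\Lambda$ is unique up to
isometry.

Thus any two hypergeometric covers of degree less than $36$ are
birationally equivalent, compatibly with $p$ and $c$. Their weights
agree, since $6\mu$ is the list of multiplicities of the divisor $c(y)$.
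By \cite{D1,DGK}, the moduli space of cubic surfaces with a line gives
such a cover, of degree $27$ and weight $\frac16(2^5,1^2)$.
\end{proof}

\section{Further Remarks}\label{Remarks}

The condition $\sum\mu_i=2$ is what makes $HG_\mu$ take values in a
ball. One may ask more generally when the uniformizing local system
occurs inside $H_\nu$, for weights with any integral sum. The proof of
Theorem \ref{Thm:field} does not extend, because $\eta$ then has zeros,
which give $f$ additional poles. A bound on the dimension does survive.
Its proof is infinitesimal. The problem is analogous to that of
hyperelliptic curves on generic abelian varieties, studied by Pirola
\cite{P}.

\begin{Thm}\label{Thm:general}
Let $X=\Gamma\backslash\BB^m$ be a Picard modular variety over $K$, with
$\Gamma$ a torsion-free subgroup of $SU(V)\cap SL_{m+1}(K)$. Let
$B\to X$ be \'etale, with $B$ connected, and let $x_1,\ldots,x_n$ be
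everywhere distinct regular functions on $B$. Let $\nu\in(0,1)^n$ be
rational with integral sum. Suppose that the local system $V$ on $B$,
twisted by a character, is a subsystem of $H_\nu$. Then $m\le10$, and
$m\le6$ if $K=\QQ(\imath)$.
\end{Thm}
\begin{proof}
We may assume $m\ge2$. By Proposition \ref{Prop:Deligne}(1), the
character becomes trivial on a finite cover of $B$. After a further
finite cover, $V$ is a summand of the first cohomology of a family of
polarized abelian varieties, with $z$ spanning its part of type $(1,0)$.
So the proof of Lemma \ref{Lem:Hodge} applies to the embedding
$\iota:V\to H_\nu$. At a point of $B$, put
$$\eta=\iota(z)\in H_\nu^{1,0},\qquad
W=\overline{\iota(z^\perp)}\subset H_{1-\nu}^{1,0},$$
and choose a basis $w_1,\ldots,w_m$ of $W$. With $s=\sum\nu_i$, identify
$H^{1,0}_\nu$ and $H^{1,0}_{1-\nu}$ with the binary forms of degrees
$s-2$ and $n-s-2$. We claim that
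\begin{equation}\label{eq:syzygy}
(m+1)s\le2(n-2).
\end{equation}

Define a non-zero functional on $H^{1,0}_\nu$ by
$\lambda(u)=\int\bar\eta\wedge u$. Since $B\to X$ is \'etale, there are
tangent vectors $\partial_j$ with
$\nabla_{\partial_j}w_k\equiv\delta_{jk}\bar\eta$ modulo $W$. By
Griffiths' formula, $\int\nabla_{\partial_j}w\wedge u$ is the value of
the Kodaira-Spencer class of $\partial_j$ on the quadratic differential
$wu$. So any relation $\sum w_ku_k=0$, with $u_k\in H^{1,0}_\nu$, has
$\lambda(u_j)=0$ for all $j$.

The kernel of $(w_k):\mathcal O^m\to\mathcal O(n-s-2)$ on $\PP^1$ has
rank $m-1$ and degree at least $-(n-s-2)$. A summand of largest degree
gives a relation $\sum w_kg_k=0$, where the $g_k$ have no common zero
and have degree $e$ with
$$1\le e\le\frac{n-s-2}{m-1}.$$
Two general linear combinations of the $g_k$ are coprime, so the $g_k$
generate all binary forms of degree at least $2e-1$. If $s-2\ge2e-1$,
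multiplying the relation by forms of degree $s-2-e$ would give
$\lambda=0$. Hence $s\le2e$, which proves \eqref{eq:syzygy}.

The local system $V$ also embeds in $H_{\nu^\sigma}$ for each
$\sigma\in\Aut(\CC/K)$, so \eqref{eq:syzygy} holds for every such
conjugate. Let $\beta_i$ be the mean of $\nu_i^\sigma$ over the
conjugates. The norm of $1-e^{2\pi\imath\nu_i}$ to $K$ is a non-zero
integer of $K$. So the geometric mean of the numbers
$2\sin\pi\nu_i^\sigma$ is at least $1$. By concavity of $\log\sin$, we
get $2\sin\pi\beta_i\ge1$, and so $\beta_i\ge\frac16$. Some conjugate
therefore has $s\ge n/6$, and \eqref{eq:syzygy} gives $m+1<12$.

Now let $K=\QQ(\imath)$, and let $d$ be the order of
$e^{2\pi\imath\nu_i}$. If $4\nmid d$, all primitive $d$-th roots of
unity are conjugate over $K$, and $\beta_i=\frac12$. If $4\mid d$, the
primitive roots $e^{2\pi\imath y}$, $0<y<1$, are permuted by change of
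sign, so the mean of $\min(y,1-y)$ over them is $\frac14$. They form two
orbits over $K$, exchanged by complex conjugation, so the mean over each
orbit is also $\frac14$. In both cases $\beta_i\ge\frac14$, and
\eqref{eq:syzygy} gives $m+1<8$.
\end{proof}

For instance, Theorem \ref{Thm:general} rules out any such description
of the $12$-dimensional Eisenstein ball quotient studied by Engel
\cite{E}.

These bounds exceed those of Theorem \ref{Thm:range} by one, and the gap
cannot be closed by a local argument alone. Take the weights
$\frac1{12}(2^{11},1^2)$, and pull back by the double cover of $\PP^1$
branched at the last two points. This gives a $10$-dimensional family of
$24$ points of weight $\frac16$. Its cohomology contains a subsystem of
signature $(10,1)$ with \'etale period map, and equality holds in
\eqref{eq:syzygy}. The monodromy is not discrete \cite{M2}.

So two questions remain open for weights whose sum is not $2$. We have
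not excluded cubic threefolds or plane quartics in that generality, and
we have not shown that $27$ remains the least degree for cubic surfaces.

\begin{thebibliography}{ACT2}

\bibitem[A]{A} D. Allcock, New complex- and quaternion-hyperbolic
reflection groups, \emph{Duke Math. J.} 103 (2000), 303--333.

\bibitem[A2]{A2} D. Allcock, The Leech lattice and complex hyperbolic
reflections, \emph{Invent. Math.} 140 (2000), 283--301.

\bibitem[AB]{AB} D. Allcock and T. Basak, The Deligne-Mostow 9-ball, and
the monster, \emph{Geom. Topol.} 29 (2025), 791--828.

\bibitem[ACT]{ACT} D. Allcock, J. Carlson and D. Toledo, The complex
hyperbolic geometry of the moduli space of cubic surfaces,
\emph{J. Algebraic Geom.} 11 (2002), 659--724.

\bibitem[ACT2]{ACT2} D. Allcock, J. Carlson and D. Toledo, The moduli
space of cubic threefolds as a ball quotient, \emph{Mem. Amer. Math.
Soc.} 209 (2011), no. 985.

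\bibitem[At]{At} J. Conway, R. Curtis, S. Norton, R. Parker and
R. Wilson, \emph{Atlas of Finite Groups}, Oxford, 1985.

\bibitem[BB]{BB} W. Baily and A. Borel, Compactification of arithmetic
quotients of bounded symmetric domains, \emph{Ann. of Math.} 84 (1966),
442--528.

\bibitem[B]{B} A. Borel, Some metric properties of arithmetic quotients
of symmetric spaces and an extension theorem, \emph{J. Differential
Geom.} 6 (1972), 543--560.

\bibitem[De]{De} P. Deligne, Th\'eorie de Hodge II, \emph{Publ. Math.
IH\'ES} 40 (1971), 5--57.

\bibitem[DM]{DM} P. Deligne and G. D. Mostow, Monodromy of
hypergeometric functions and non-lattice integral monodromy,
\emph{Publ. Math. IH\'ES} 63 (1986), 5--89.

\bibitem[DGK]{DGK} I. Dolgachev, B. van Geemen and S. Kond\=o, A complex
ball uniformization of the moduli space of cubic surfaces via periods of
K3 surfaces, \emph{J. reine angew. Math.} 588 (2005), 99--148.

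\bibitem[D1]{D1} B. Doran, Moduli space of cubic surfaces as ball
quotient via hypergeometric functions, arXiv:math/0404062.

\bibitem[D2]{D2} B. Doran, Hurwitz spaces and moduli spaces as ball
quotients via pull-back, arXiv:math/0404363.

\bibitem[E]{E} P. Engel, A modular interpretation of
$PU(I^{\EE}_{12,1})\backslash\BB^{12}$, in \emph{Report on the first
Jane Street Math+AI Workshop}, arXiv:2612.50916.

\bibitem[F]{F} W. Feit, Some lattices over $\QQ(\sqrt{-3})$,
\emph{J. Algebra} 52 (1978), 248--263.

\bibitem[HL]{HL} G. Heckman and E. Looijenga, The moduli space of
rational elliptic surfaces, \emph{Adv. Stud. Pure Math.} 36 (2002),
185--248.

\bibitem[Ka]{Ka} M. Kapranov, Veronese curves and Grothendieck-Knudsen
moduli space $\overline M_{0,n}$, \emph{J. Algebraic Geom.} 2 (1993),
239--262.

\bibitem[Ko]{Ko} S. Kond\=o, A complex hyperbolic structure for the
moduli space of curves of genus three, \emph{J. reine angew. Math.} 525
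(2000), 219--232.

\bibitem[La]{La} W. Landherr, \"Aquivalenz Hermitescher Formen \"uber
einem beliebigen algebraischen Zahlk\"orper, \emph{Abh. Math. Sem. Univ.
Hamburg} 11 (1936), 245--248.

\bibitem[LS]{LS} E. Looijenga and R. Swierstra, The period map for cubic
threefolds, \emph{Compos. Math.} 143 (2007), 1037--1049.

\bibitem[Mk]{Mk} N. Mok, Projective algebraicity of minimal
compactifications of complex-hyperbolic space forms of finite volume,
\emph{Progr. Math.} 296 (2012), 331--354.

\bibitem[M\"o]{Mo} M. M\"oller, Variations of Hodge structures of a
Teichm\"uller curve, \emph{J. Amer. Math. Soc.} 19 (2006), 327--344.

\bibitem[M]{M} G. D. Mostow, Generalized Picard lattices arising from
half-integral conditions, \emph{Publ. Math. IH\'ES} 63 (1986), 91--106.

\bibitem[M2]{M2} G. D. Mostow, On discontinuous action of monodromy
groups on the complex $n$-ball, \emph{J. Amer. Math. Soc.} 1 (1988),
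555--586.

\bibitem[N]{N} V. Nikulin, Integral symmetric bilinear forms and some of
their applications, \emph{Math. USSR Izv.} 14 (1980), 103--167.

\bibitem[P]{P} G. P. Pirola, Curves on generic Kummer varieties,
\emph{Duke Math. J.} 59 (1989), 701--708.

\bibitem[T]{T} W. Thurston, Shapes of polyhedra and triangulations of
the sphere, \emph{Geom. Topol. Monogr.} 1 (1998), 511--549.

\bibitem[W]{W} A. Wright, The field of definition of affine invariant
submanifolds of the moduli space of abelian differentials,
\emph{Geom. Topol.} 18 (2014), 1323--1341.

\bibitem[YZ]{YZ} C. Yu and Z. Zheng, Commensurability among
Deligne-Mostow monodromy groups, arXiv:2411.09682.

\end{thebibliography}

\end{document}
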